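\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\kappa}
\newcommand{\BG}{\mathbb G}
\newcommand{\BK}{\mathbb K}
\newcommand{\BM}{\mathbb M}
\newcommand{\GM}{\mathfrak M}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline\Omega}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\noindent Partial Differential Equations\smallskip

\title[Measure data and Hardy potentials]{Measure data for semilinear equations with Hardy potentials: a proof by differentiation of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CL=-\Delta-\kappa d^{-2}$, $0<\kappa\le\frac14$, where $d$ is the distance to the boundary of a bounded $C^2$ domain $\Omega$. Gkikas and V\'eron proved that the problem $\CL u+g(u)=\nu$ in $\Omega$, $u=\mu$ on $\bd$, is well posed for all measure data when $g$ is subcritical. They also proved that, for a power $g$ and $\nu=0$, a Besov capacity determines which positive $\mu$ are allowed. We deduce both theorems directly from the two-sided estimate of the Green function, with no harmonic measure and no lifting of Besov functions. The necessity of the capacity condition comes from Besicovitch's differentiation theorem and Jensen's inequality.
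\end{abstract}

\maketitle

\begin{center}{\bf Donn\'ees mesures et potentiels de Hardy : une preuve par d\'erivation des mesures}\end{center}

\begin{quotation}
{\footnotesize{\sc R\'esum\'e.} Nous d\'eduisons de l'encadrement de la fonction de Green les deux th\'eor\`emes de Gkikas et V\'eron sur le probl\`eme $\CL u+g(u)=\nu$ dans $\Omega$, $u=\mu$ sur $\bd$.}
\end{quotation}

\medskip
\noindent{\bf Version fran\c{c}aise abr\'eg\'ee.} Soit $\phi$ la premi\`ere fonction propre de $\CL$. Le noyau $G(x,z)/\phi(z)$ se prolonge \`a $z\in\cl$, ce qui r\'eunit les deux donn\'ees en une seule mesure. Le cas sous-critique se traite alors par point fixe (Th\'eor\`eme 1). Pour $g(u)=u^q$, les mesures $u^q\phi\,dx$ et $\mu$ sont \'etrang\`eres. Le th\'eor\`eme de Besicovitch entra\^ine que le potentiel de Wolff de $\mu$ est fini $\mu$-presque partout, ce qui \'equivaut \`a la condition capacitaire (Th\'eor\`eme 2).

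\begin{center}\rule{0.7\textwidth}{0.4pt}\end{center}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, and put $d(x)=\operatorname{dist}(x,\bd)$. For $0<\kappa\le\frac14$ we set $\CL=-\Delta-\kappa d^{-2}$ and
\[
a=\frac{\alpha_+}{2}=\frac{1+\sqrt{1-4\kappa}}2,\qquad
\beta=N-2+2a\ge N-1,\qquad q_c=\frac{N+a}{N+a-2}.
\]
We work in the framework of \cite{GV1}. Thus $N\ge3$, as the Green estimate used there requires, and the first eigenvalue $\lambda$ of the Friedrichs extension of $\CL$ is positive. The latter holds if $\Omega$ is convex, or if $\kappa$ is below the Hardy constant of $\Omega$.

We write $\phi$ for the positive first eigenfunction and $G$ for the Green function. The Poisson (Martin) kernel based at $x_0\in\Omega$ is
\[
K(x,y)=\lim_{z\to y}\frac{G(x,z)}{G(x_0,z)},\qquad y\in\bd;
\]
the existence of this limit is proved below. The associated integral operators are $\BG$ and $\BK$. We denote by $\GM$ the finite measures, by $\GM_\phi(\Omega)$ the measures $\nu$ with $\int\phi\,d|\nu|<\infty$, and by $L^p_\phi$ the space $L^p(\Omega,\phi\,dx)$. Balls are open, and $A\approx B$ means that $A/B$ lies between two positive constants.

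Let $g:\R\to\R$ be continuous and nondecreasing. A solution of
\begin{equation}\label{P}
\CL u+g(u)=\nu\ \text{ in }\Omega,\qquad u=\mu\ \text{ on }\bd,
\end{equation}
is a function $u\in L^1_\phi$ such that $g(u)\in L^1_\phi$ and
\begin{equation}\label{weak}
\int_\Omega\big(u\,\CL\zeta+g(u)\zeta\big)dx=\int_\Omega\zeta\,d\nu+\int_\Omega\BK[\mu]\,\CL\zeta\,dx
\end{equation}
for every $\zeta$ in
\[
{\bf X}=\{\zeta\in H^1_{loc}(\Omega):\ \zeta/\phi\in H^1_0(\Omega,\phi^2dx),\ \phi^{-1}\CL\zeta\in L^\infty(\Omega)\}.
\]
(The corresponding displays of \cite{GV1} contain misprints; compare \cite{GV2,BGT}.) Weak convergence of the data means convergence of $\phi\nu_j$ against $C(\cl)$ and of $\mu_j$ against $C(\bd)$.

We prove the two theorems of \cite{GV1} on problem \eqref{P}. The further results of that note, on removable sets, isolated singularities and traces, are not considered here.

\begin{theorem}\label{T1}
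Suppose that
\begin{equation}\label{sub}
\int_1^\infty\big(|g(t)|+|g(-t)|\big)\,t^{-1-q_c}\,dt<\infty.
\end{equation}
Then \eqref{P} has exactly one solution for each $(\nu,\mu)\in\GM_\phi(\Omega)\times\GM(\bd)$. This solution is a nondecreasing function of the data, and weakly convergent data give solutions which converge in $L^1_\phi$ to the solution with the limit data.
\end{theorem}

For $q>1$ put $q'=\frac q{q-1}$ and $s=2-\frac{2+\alpha_+}{2q'}$. Let $C_{s,q'}$ be the capacity of the Besov space $B^{s,q'}(\R^{N-1})$, carried to $\bd$ by charts. The corresponding Wolff potential of $\mu\in\GM_+(\bd)$ is
\[
W_\mu(y)=\int_0^1\Big(\frac{\mu(B(y,t))}{t^{N-1-sq'}}\Big)^{q-1}\frac{dt}t
=\int_0^1t^{\theta}\mu(B(y,t))^{q-1}\frac{dt}t,
\]
where $\theta=N+a+(a-\beta)q$.

\begin{theorem}\label{T2}
Let $q>1$, $g(u)=|u|^{q-1}u$, $\nu=0$ and $\mu\in\GM_+(\bd)$. The following are equivalent.

\noindent{\rm(i)} Problem \eqref{P} has a solution, which is then unique.

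\noindent{\rm(ii)} $\mu(E)=0$ for every Borel set $E\subset\bd$ with $C_{s,q'}(E)=0$.

\noindent{\rm(iii)} $W_\mu<\infty$ $\mu$-almost everywhere.
\end{theorem}

The result of \cite{GV1} is the equivalence of (i) and (ii); we pass through (iii).

In \cite{GV1,GV2}, and in the later treatment \cite{BGT}, the nonlinear problem comes after a linear theory: the Dirichlet problem, harmonic measure, uniqueness of kernel functions and Brezis-type inequalities. Steps 1--3 below replace what is needed of this theory.

The proof of Theorem \ref{T2} in \cite{GV1} uses three more tools. A harmonic lifting in Besov spaces estimates $\BK[\mu]$, an approximation theorem reduces to measures in $B^{-s,q}$, and a variant of the optimal lifting of \cite{MV} gives necessity. The Besov estimate and the approximation are also used in \cite{GN}. For $\kappa=0$, Ancona and Marcus \cite{AM} found a potential-theoretic proof without liftings, which is the closest in spirit to ours. It relies on the boundary Harnack principle and the boundary theory of $-\Delta+u^{q-1}$, and on a Hahn--Banach approximation theorem. We need none of these tools. The reason is that the absorbed mass $u^q\phi\,dx$ is singular with respect to $\mu$, and hence negligible near $\mu$-almost every point.

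Several ingredients are borrowed. The weak-type and Vitali argument of Step 5 goes back to \cite{BB,GmV}, and the truncated fixed point of Step 4 is that of \cite{MP}. Identifying a Martin kernel by comparison with a minimal function is a classical device. Estimate \eqref{low} is an elementary, averaged form of the relative Fatou theorem \cite{Do}. The equivalence of (ii) and (iii) belongs to nonlinear potential theory \cite{HW,AH}; we include a short proof.

We use the following four groups of known facts.

\step{{\rm(A)} Green function} (\cite[Cor.~1.9]{FMT}; see also \cite{BGT}). One has $\phi\approx d^a$. The minimal Green function $G$ is the symmetric kernel of the inverse of the Friedrichs extension, and
\begin{equation}\label{green}
G(x,z)\approx\frac{1}{|x-z|^{N-2}}\min\Big\{1,\frac{d(x)d(z)}{|x-z|^2}\Big\}^a
\approx\frac{d(x)^ad(z)^a}{|x-z|^{N-2}(d(x)+|x-z|)^{2a}}.
\end{equation}
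To compare the two forms, distinguish whether or not $|x-z|\le d(x)/2$.

\step{{\rm(B)} General potential theory} (\cite{Br}, \cite[Ch.~4 and 7]{Pi}). Besides the interior Harnack inequality, we use three statements in which the regularity of $\bd$ plays no role. Differential inequalities are meant in the sense of distributions.
\begin{itemize}
\item Kato: if $v,F\in L^1_{loc}$ and $\Delta v\ge F$, then $\Delta v_+\ge F{\bf 1}_{\{v>0\}}$.
\item Minimality of $G$: if $S,F\in L^1_{loc}$ are nonnegative and $\CL S\ge F$, then $S\ge\BG[F]$.
\item Martin: let $\mathcal H$ be the set of locally uniform limits of $G(\cdot,z_j)/G(x_0,z_j)$ with $d(z_j)\to0$. Every positive solution of $\CL h=0$ equals $\int_{\mathcal H}k\,dm(k)$, for a finite measure $m\ge0$ carried by the minimal $k$. Here $k$ is minimal if every positive solution below $k$ is a multiple of $k$.
\end{itemize}

\step{{\rm(C)} Besicovitch's theorem} (\cite[Ch.~2]{Ma}). Let $\sigma,\mu$ be finite positive measures on $\R^N$. For $\mu$-a.e.\ $y$, the ratio $\sigma(B(y,r))/\mu(B(y,r))$ has a finite limit as $r\to0$. If $\sigma\perp\mu$, this limit is $0$ for $\mu$-a.e.\ $y$.

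In particular, let $\mu\in\GM_+(\bd)$ and let $\sigma$ be the surface measure. For $\mu$-a.e.\ $y$ we get $\mu(B(y,r))\ge c(y)r^{N-1}$ for small $r$, with $c(y)>0$. Since $\beta\ge N-1$,
\begin{equation}\label{inf}
\int\frac{d\mu(z)}{|y-z|^\beta}=\beta\int_0^\infty\frac{\mu(B(y,r))}{r^\beta}\frac{dr}r=\infty\qquad\text{for $\mu$-a.e. }y.
\end{equation}

\step{{\rm(D)} Sets of zero capacity} (\cite{HW}, \cite[\S\S2.5, 4.4, 4.5]{AH}). A Borel set $E\subset\bd$ has $C_{s,q'}(E)=0$ if and only if $\rho(E)=0$ for every $\rho\in\GM_+(\bd)$ with $\int W_\rho\,d\rho<\infty$. This is the dual definition of the capacity, with the energy in Wolff's form. It passes from $\R^{N-1}$ to $\bd$ because the charts are bi-Lipschitz. If $sq'>N-1$, both conditions mean $E=\emptyset$. We use (D) only to translate between (ii) and (iii).

\medskip
\noindent{\bf\textit{Proof of Theorem 1.}} Replacing $g$ by $g-g(0)$ and $\nu$ by $\nu-g(0)\,dx$, we may assume $g(0)=0$. Put $\gamma(t)=g(t)-g(-t)$ for $t\ge0$. Condition \eqref{sub} is used only in Step 5.

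\step{Step 1: one kernel for both data.} Set $M(x,z)=G(x,z)/\phi(z)$. By \eqref{green} and $\lambda\BG[\phi]=\phi$,
\begin{equation}\label{M}
M(x,z)\approx\frac{d(x)^a}{|x-z|^{N-2}(d(x)+|x-z|)^{2a}},\qquad
\lambda\int_\Omega M(x,z)\phi(x)\,dx=1.
\end{equation}
Thus $M(x,z)\le C|x-z|^{2-N-a}$ and $M(x,z)\phi(x)\le C|x-z|^{2-N}$. For $t>0$ it follows that
\begin{equation}\label{tail}
\int_{\{M(\cdot,z)>t\}}M(x,z)\phi(x)\,dx\le C\int_{\{|x-z|^{N-2+a}<C/t\}}\frac{dx}{|x-z|^{N-2}}\le Ct^{1-q_c}.
\end{equation}
So the functions $M(\cdot,z)$ are uniformly integrable for $\phi\,dx$. By Vitali's theorem, $z\mapsto M(\cdot,z)\in L^1_\phi$ is continuous in $\Omega$. We now extend this map to $\cl$.

By \eqref{green}, each $k\in\mathcal H$ satisfies
\begin{equation}\label{K}
k(x)\approx d(x)^a|x-y|^{-\beta},
\end{equation}
with uniform constants, where $y\in\bd$ is any cluster point of the sequence $z_j$ defining $k$. This estimate determines $y=\pi(k)$ and shows that $\pi$ is continuous. Fix $k\in\mathcal H$ with $\pi(k)=y$, represent it by a measure $m$ as in (B), and let $m'$ be the image of $m$ under $\pi$. Then \eqref{K} gives
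\[
\int|x-z|^{-\beta}dm'(z)\le C|x-y|^{-\beta}
\]
for $x\in\Omega$, and by Fatou's lemma for $x\in\bd\setminus\{y\}$. By \eqref{inf}, $m'$ is concentrated at $y$. Hence $\pi^{-1}(y)$ contains a minimal function. All elements of $\pi^{-1}(y)$ are comparable to it and equal $1$ at $x_0$, so they coincide. By Harnack compactness, the limit $K(\cdot,y)$ therefore exists for every $y\in\bd$, and it satisfies \eqref{K}.

Near $\bd$ we have $M(x_0,z)\approx1$. So, by \eqref{tail}, $M(\cdot,z)/M(x_0,z)\to K(\cdot,y)$ in $L^1_\phi$ as $z\to y$. Integration against $\lambda\phi$ gives
\[
\frac1{M(x_0,z)}\to\omega(y):=\lambda\int_\Omega K(x,y)\phi(x)\,dx\approx1.
\]
Put $M(\cdot,y)=K(\cdot,y)/\omega(y)$. Since these limits exist at every boundary point, $\omega$ is continuous, and $z\mapsto M(\cdot,z)\in L^1_\phi$ is continuous on $\cl$. Formulas \eqref{M} and \eqref{tail} hold for all $z\in\cl$.

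For $\tau\in\GM(\cl)$ let $\BM[\tau]=\int M(\cdot,z)\,d\tau(z)$. By partitions of unity, $z\mapsto M(\cdot,z)$ is a uniform limit of finite sums $\sum_i\eta_i(z)M(\cdot,z_i)$ with $\eta_i\in C(\cl)$. Hence $\BM:\GM(\cl)\to L^1_\phi$ is compact, and it sends weakly* convergent sequences to norm convergent ones. In particular $f\mapsto\BG[f]=\BM[f\phi\,dx]$ is compact on $L^1_\phi$.

\step{Step 2: the integral equation.} For compactly supported $w\in H^1(\Omega)$,
\[
\int_\Omega\big(|\nabla(\phi w)|^2-\kappa d^{-2}\phi^2w^2\big)dx=\int_\Omega\big(|\nabla w|^2+\lambda w^2\big)\phi^2dx.
\]
So $\phi H^1_0(\Omega,\phi^2dx)$ is the form domain of $\CL$, and ${\bf X}=\{\BG[\phi f]:f\in L^\infty(\Omega)\}$. These functions are continuous and bounded by multiples of $\phi$. Inserting them in \eqref{weak} and using Fubini's theorem, we see that \eqref{weak} is equivalent to
\begin{equation}\label{int}
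u+\BG[g(u)]=\BG[\nu]+\BK[\mu]=\BM[\tau]\quad\text{a.e.},\qquad\tau:=\phi\nu+\omega\mu.
\end{equation}

\step{Step 3: comparison.} Let $f\in L^1_\phi$, $\rho\in\GM_+(\cl)$ and $v=\BG[f]-\BM[\rho]$. We claim that
\begin{equation}\label{comp}
f\le0\ \text{ a.e. on }\{v>0\}\quad\Longrightarrow\quad v\le0\ \text{ a.e.}
\end{equation}
Indeed $\CL v\le f$, so Kato's inequality gives $\CL v_+\le f{\bf 1}_{\{v>0\}}\le0$. Then $S=\BG[f_+]-v_+$ is nonnegative and $\CL S\ge f_+$. By minimality $S\ge\BG[f_+]$, that is, $v_+=0$.

If $u_1,u_2$ solve \eqref{int} with $\tau_1\le\tau_2$, apply \eqref{comp} with $f=g(u_2)-g(u_1)$ and $\rho=\tau_2-\tau_1$. This gives $u_1\le u_2$, which proves monotonicity and uniqueness.

\step{Step 4: if $U=\BM[|\tau|]$ satisfies $\gamma(U)\in L^1_\phi$, then \eqref{int} has a solution with $|u|\le U$.} Write $\tilde u=\max\{-U,\min\{u,U\}\}$. Since $|g(\tilde u)|\le\gamma(U)$, the map
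\[
u\mapsto\BM[\tau]-\BG[g(\tilde u)]
\]
is continuous on $L^1_\phi$ and has relatively compact range. By Schauder's theorem it has a fixed point $u$. Now \eqref{comp} applies to both
\[
u-U=\BG[-g(\tilde u)]-\BM[|\tau|-\tau]\quad\text{and}\quad -u-U=\BG[g(\tilde u)]-\BM[|\tau|+\tau].
\]
Hence $|u|\le U$, so that $\tilde u=u$.

\step{Step 5: existence and stability.} Let $\|\tau\|\le R$ and $U=\BM[|\tau|]$. For $t>0$ we have $U\le t+\int M{\bf 1}_{\{M>t/R\}}\,d|\tau|$. So \eqref{tail} gives
\[
\int_{\{U>2t\}}\phi\,dx\le\frac1t\int_\Omega(U-t)_+\phi\,dx\le C(R/t)^{q_c}.
\]
Consequently
\[
\int_{\{U>2^l\}}\gamma(U)\phi\,dx\le C_R\sum_{i\ge l}\gamma(2^{i+1})2^{-iq_c}\le C_R\int_{2^l}^\infty\gamma(t)\,t^{-1-q_c}dt.
\]
By \eqref{sub}, the functions $\gamma(U)$ with $\|\tau\|\le R$ are uniformly integrable for $\phi\,dx$. Step 4 now gives existence.

Suppose that the data converge weakly. Then $\tau_j\to\tau$ weakly* in $\GM(\cl)$, so $\|\tau_j\|$ is bounded and $\BM[\tau_j]\to\BM[\tau]$ in $L^1_\phi$. The solutions satisfy $|g(u_j)|\le\gamma(\BM[|\tau_j|])$, so the $g(u_j)$ are uniformly integrable. By \eqref{int} and the compactness of $\BG$, every subsequence of $(u_j)$ has a further subsequence which converges in $L^1_\phi$ and a.e. By Vitali's theorem its limit solves \eqref{int} with datum $\tau$. By uniqueness the whole sequence converges.\hfill$\square$

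\medskip
\noindent{\bf\textit{Proof of Theorem 2.}} Steps 1--4 above apply. In particular a solution is unique, and it is nonnegative by comparison with $0$. Let $n_y$ be the inward unit normal at $y\in\bd$. Fix $t_0\in(0,\frac12)$ so small that $(y,t)\mapsto y+tn_y$ is a diffeomorphism with bounded Jacobian from $\bd\times(0,t_0)$ onto $\{x\in\Omega:d(x)<t_0\}$, and $d(y+tn_y)=t$. For $\tau\in\GM_+(\cl)$ put
\[
P_\tau(y,t)=\int_t^\infty\frac{\tau(B(y,r))}{r^\beta}\frac{dr}r=\frac1\beta\int\frac{d\tau(z)}{\max\{t,|y-z|\}^\beta}.
\]

\step{{\rm(i)} implies {\rm(iii)}.} For $t<t_0$ let $Q=Q(y,t)=B(y+tn_y,t/2)$. For $x\in Q$ we have
\begin{equation}\label{Q}
t/2<d(x)\le|x-y|<3t/2,
\end{equation}
and therefore $d(x)+|x-z|\approx t+|y-z|$ for all $z$. Moreover the mean of $|x-z|^{2-N}$ over $x\in Q$ is comparable to $(t+|y-z|)^{2-N}$. Indeed, either $|y-z|\ge3t$ and $|x-z|\approx|y-z|$ on $Q$, or $Q\subset B(z,5t)$. Thus \eqref{M} gives
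\begin{equation}\label{mean}
\frac1{|Q|}\int_Q\BM[\tau]\,dx\approx t^aP_\tau(y,t)\qquad\text{for all }\tau\in\GM_+(\cl).
\end{equation}

Let $u$ be the solution and $\sigma=u^q\phi\,dx$, so that $u=\BM[\omega\mu]-\BM[\sigma]$. The finite measure $\sigma$ does not charge $\bd$, hence $\sigma\perp\mu$. By (C) and \eqref{inf}, $\mu$-a.e.\ $y$ satisfies
\[
\sigma(B(y,t))=o\big(\mu(B(y,t))\big)\quad\text{and}\quad P_\mu(y,t)\to\infty\qquad\text{as }t\to0.
\]
Fix such a point $y$. For each $\varepsilon>0$ there is $\delta>0$ with $P_\sigma(y,t)\le\varepsilon P_\mu(y,t)+\|\sigma\|\delta^{-\beta}$ for $t<\delta$. Hence $P_\sigma(y,t)=o(P_\mu(y,t))$. By \eqref{mean}, for all $t$ smaller than some $t(y)>0$,
\begin{equation}\label{low}
\frac1{|Q|}\int_Qu\,dx\ge c\,t^aP_\mu(y,t)\ge c'\,t^{a-\beta}\mu(B(y,3t)).
\end{equation}
Since $\phi\approx t^a$ on $Q$, Jensen's inequality gives $\sigma(Q)\ge c\,t^\theta\mu(B(y,3t))^q$. Therefore
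\begin{equation}\label{key}
t^\theta\mu(B(y,t))^{q-1}\le C\,\frac{\sigma(Q(y,t))}{\mu(B(y,3t))}\qquad\text{for }0<t<t(y).
\end{equation}

It remains to integrate the right-hand side. If $x\in Q(y,t)$, then \eqref{Q} gives $\frac23d(x)<t<2d(x)$ and $y\in B(x,3t/2)\subset B(y,3t)$. So, by Tonelli's theorem,
\begin{align*}
\int_{\bd}\int_0^{t_0}\frac{\sigma(Q(y,t))}{\mu(B(y,3t))}\,\frac{dt}t\,d\mu(y)
&\le\int_\Omega\int_{2d(x)/3}^{2d(x)}\bigg(\int_{B(x,3t/2)}\frac{d\mu(y)}{\mu(B(y,3t))}\bigg)\frac{dt}t\,d\sigma(x)\\
&\le\|\sigma\|\log3,
\end{align*}
because the innermost integral is at most $1$. With \eqref{key}, this shows that for $\mu$-a.e.\ $y$ the integral defining $W_\mu(y)$ converges at $t=0$. This is (iii).

\step{{\rm(iii)} implies {\rm(i)}.} We first show that every $\rho\in\GM_+(\bd)$ satisfies
\begin{equation}\label{energy}
\int_\Omega\BK[\rho]^q\phi\,dx\le C\|\rho\|^q+C\int W_\rho\,d\rho.
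\end{equation}
By \eqref{K}, $\BK[\rho]\le C\|\rho\|$ where $d\ge t_0$, and $\BK[\rho](y+tn_y)\le Ct^aP_\rho(y,t)$ for $t<t_0$. Up to a term $C\|\rho\|^q$ and a constant factor, the left-hand side of \eqref{energy} is thus bounded by
\[
\int_{\bd}\int_0^{1/2}t^{b}\Big(\int_t^{1/2}\frac{\rho(B(y,r))}{r^\beta}\frac{dr}r\Big)^q\frac{dt}t\,dS(y),\qquad b=aq+a+1.
\]
We apply Hardy's inequality
\[
\int_0^\infty t^b\Big(\int_t^\infty F(r)\frac{dr}r\Big)^q\frac{dt}t\le\Big(\frac qb\Big)^q\int_0^\infty t^bF(t)^q\frac{dt}t\qquad(F\ge0),
\]
and then the bound
\begin{align*}
\int_{\bd}\rho(B(y,t))^q\,dS(y)&=\int\int_{\bd\cap B(z,t)}\rho(B(y,t))^{q-1}dS(y)\,d\rho(z)\\
&\le Ct^{N-1}\int\rho(B(z,2t))^{q-1}d\rho(z).
\end{align*}
Since $b-\beta q+N-1=\theta$, this proves \eqref{energy}.

Now let $\mu_j$ be the restriction of $\mu$ to the Borel set $\{W_\mu\le j\}$. By (iii),
\begin{equation}\label{trunc}
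\mu_j\uparrow\mu,\qquad\int W_{\mu_j}\,d\mu_j\le j\|\mu\|<\infty.
\end{equation}
By \eqref{energy} and Step 4 there are solutions $u_j$ with boundary data $\mu_j$. By Step 3 they are nonnegative and increase to a function $u\le\BK[\mu]$. Monotone convergence in $u_j+\BG[u_j^q]=\BK[\mu_j]$ gives $u+\BG[u^q]=\BK[\mu]$. Finally
\[
\int_\Omega u^q\phi\,dx=\lambda\int_\Omega\BG[u^q]\,\phi\,dx\le\lambda\int_\Omega\BK[\mu]\,\phi\,dx<\infty,
\]
so $u$ is a solution.

\step{{\rm(ii)} is equivalent to {\rm(iii)}.} If (iii) holds, then (ii) follows from \eqref{trunc} and (D).

Conversely, put $E=\{y\in\bd:W_\mu(y)=\infty\}$, and let $\rho\in\GM_+(\bd)$ satisfy $\int W_\rho\,d\rho<\infty$. For $\rho$-a.e.\ $y$ we have $W_\rho(y)<\infty$ and, by (C), $\mu(B(y,t))\le C(y)\rho(B(y,t))$ for small $t$. Such a point is not in $E$, so $\rho(E)=0$. By (D), $C_{s,q'}(E)=0$. Hence (ii) gives $\mu(E)=0$, which is (iii).\hfill$\square$

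\end{document}
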